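# The exact range of maximal $L_p$-regularity for fractional Dirichlet heat equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a strongly elliptic pseudodifferential operator, or system, of any order $2a>0$, whose symbol is $C^\tau$ in $x$ for some $\tau>a$. Let $\Omega\subset\mathbb R^n$ be a bounded $C^1$-domain. We study $Pu+\partial_tu=f$ on $\Omega\times\,]0,T[$ with the condition $\operatorname{supp}u\subset\overline\Omega$. No evenness, reality, transmission or Markov property is assumed.

1) Maximal regularity in $L_p(\Omega)$ holds if and only if every factorization index $\mu$ of $P$ at $\partial\Omega$ satisfies $-1/p<\operatorname{Re}\mu<2a+1/p'$. The same condition is equivalent to the existence of the semigroup on $L_p(\Omega)$, and to a bounded $H^\infty$-calculus. It holds for all $1<p<\infty$ if $2a\ge1$ or if the principal symbol is even, but it can fail otherwise.

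2) The heat kernel satisfies a Poisson bound with boundary factors governed by the indices. This leads to a description of the domain of the $L_p$-realization.

*Keywords:* nonlocal heat equation; Dirichlet condition; maximal regularity; factorization index; heat kernel. *MSC:* 35S16, 35R11, 47A60, 47G30.

## 0. Introduction

This paper is about the problem
$$
\begin{aligned}
Pu+\partial_tu&=f &&\text{on }\Omega\times I,\quad I=\,]0,T[\,,\\
u&=0 &&\text{on }(\mathbb R^n\setminus\Omega)\times I,\\
u&=0 &&\text{for }t=0,
\end{aligned}\tag{0.1}
$$
where $P$ is a pseudodifferential operator ($\psi$do) of order $2a$. One asks whether $\partial_tu$ and $Pu$ are as integrable as $f$.

Grubb [G18, Th. 0.2] proved this in $L_p(\Omega\times I)$, $1<p<\infty$, for smooth $\Omega$ and symmetric stable generators with smooth kernel, $0<a<1$. The strongest extension to $\psi$do's that we know is due to Abels and Grubb [AG25, Th. 1.1–1.2]. They allow scalar, even, classical $C^\tau$-symbols with $0<a<1$ and $\tau>2a$, on $C^{1+\tau}$-domains, provided the principal symbol is real on $\partial\Omega$. Both proofs rest on Lamberton's theorem [L87], applied to a Markovian operator.

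The interior estimates of [G18, Th. 0.1] need only strong ellipticity. It is therefore natural to ask whether strong ellipticity also suffices for (0.1). We show that it does for orders $2a\ge1$, that it does not in general for $2a<1$, and we find the exact condition.

**Hypothesis 0.1.** Let $a>0$ and $\tau>a$. The set $\Omega\subset\mathbb R^n$ is open and bounded with $C^1$ boundary. The operator is $P=\operatorname{OP}(p(x,\xi))$ with an $N\times N$-matrix symbol $p\in C^\tau S^{2a}_{1,0}$. There is a function $p_0(x,\xi)$, positively homogeneous of degree $2a$ in $\xi$, such that $p-p_0=o(|\xi|^{2a})$ as $|\xi|\to\infty$, uniformly in $x$, and for some $c>0$,
$$\operatorname{Re}(p_0(x,\xi)e,e)\ge c|\xi|^{2a}|e|^2\quad\text{for all }x,\xi\in\mathbb R^n,\ e\in\mathbb C^N.$$

Homogeneous symbols such as $|\xi|^{2a}$ are covered too, see Remark 1.1. Let $\omega_0<\pi/2$ be the supremum of $|\arg(p_0(x,\xi)e,e)|$. The form $\langle Pu,v\rangle$ on $\dot H^a(\overline\Omega)$ defines the Dirichlet realization $A$ in $L_2(\Omega)$, and $-A$ generates a holomorphic semigroup.

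For $x\in\partial\Omega$ with interior unit normal $\nu$, let $\zeta$ run through the eigenvalues of $p_0(x,-\nu)^{-1}p_0(x,\nu)$. Each is a quotient of two numbers with positive real part, so $\zeta\notin\,]-\infty,0]$. The *factorization indices* at $x$ are the numbers
$$\mu=a+\tfrac1{2\pi i}\log\zeta,\qquad|\operatorname{Re}\mu-a|<\tfrac12.\tag{0.2}$$
These are familiar from elliptic theory, see Eskin [E81] and Grubb [G15, G22]. Let $\mu_-$ and $\mu_+$ be the minimum and maximum of $\operatorname{Re}\mu$ over all indices at all boundary points.

**Theorem 0.2.** *Assume Hypothesis 0.1, and let $1<p,q<\infty$, $0<T<\infty$. The following are equivalent.*

(i) *The indices satisfy*
$$-1/p<\mu_-\quad\text{and}\quad\mu_+<2a+1/p'.\tag{0.3}$$

(ii) *There is a strongly continuous semigroup $e^{-tA_p}$ on $L_p(\Omega)$ that agrees with $e^{-tA}$ on $L_2\cap L_p$.*

(iii) *There is a constant $C$ such that for all bounded $f$, the variational solution of* (0.1) *satisfies*
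$$\|\partial_tu\|_{L_q(I;L_p(\Omega))}\le C\|f\|_{L_q(I;L_p(\Omega))}.$$

(iv) *Statement* (ii) *holds, and for each $\theta\in\,]\omega_0,\pi/2[$ there is a $\lambda_0\ge0$ such that $A_p+\lambda_0$ has a bounded $H^\infty$-calculus on the sector $|\arg\lambda|<\theta$.*

The solutions are described in the next theorem.

**Theorem 0.3.** *Assume Hypothesis 0.1 and* (0.3).

$1^\circ$ *For $1<q<\infty$ and $f\in L_q(I;L_p(\Omega))$, problem* (0.1) *has a unique solution*
$$u\in L_q(I;D(A_p))\cap H^1_q(I;L_p(\Omega)).$$

$2^\circ$ *Let $0\le s\le2a$ and $2a-\tau<s<\mu_-+1/p$. Then $D(A_p)\subset\dot H^s_p(\overline\Omega)$, and $A_p$ acts as $r^+P$. If also $s>\mu_+-1/p'$, then*
$$D(A_p)=\{u\in\dot H^s_p(\overline\Omega)\mid r^+Pu\in L_p(\Omega)\}.\tag{0.4}$$
*Such an $s$ always exists when $\tau>2a$. If $2a<\mu_-+1/p$, then $D(A_p)=\dot H_p^{2a}(\overline\Omega)$.*

**Corollary 0.4.** *Condition* (0.3) *holds for all $1<p<\infty$ if $a\ge\frac12$, or if $p_0$ is even in $\xi$, or if $p_0$ is Hermitian. In the last two cases* (0.4) *holds with $s=a$. Then $D(A_p)$ equals $\dot H^{2a}_p(\overline\Omega)$ for $a<1/p$, and lies in $\dot H_p^{a+1/p-\varepsilon}(\overline\Omega)$ for $a\ge1/p$ and all small $\varepsilon>0$.*

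With $s=a$, (0.4) is the Dirichlet domain used in [G18, AG25]. For scalar classical operators with even symbol, it is known to be the transmission space $H_p^{a(2a)}(\overline\Omega)$ in two cases:

- the symbol and $\Omega$ are smooth, and $a>0$ [G15, Th. 4.4];
- $0<a<1$, $\tau>2a$, and $\Omega$ is $C^{1+\tau}$ [AG23].

In these cases we get $u\in L_q(I;H^{a(2a)}_p(\overline\Omega))$. This removes the reality assumption in [AG25], and it covers $(-\Delta)^a$ for every $a>0$.

Condition (0.3) is a real restriction. Take $\mathbf b\in\mathbb R^n$ and
$$P=(-\Delta)^a+\mathbf b\cdot\nabla(-\Delta)^{a-1/2}.$$
The normal $\nu$ takes all directions, so $\mu_\pm=a\pm\frac1\pi\arctan|\mathbf b|$. For $a=\frac18$ and $|\mathbf b|=1+\sqrt2$, maximal regularity holds exactly for $\frac43<p<4$, even on a ball. In view of (0.2), this family also shows that maximal $L_p$-regularity holds for *all* strongly elliptic operators of order $2a$ if and only if $|\frac1p-\frac12|\le a$.

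The positive results come from a kernel bound. Put $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $w_\sigma(x)=\min\{1,d(x)/\sigma\}$.

**Theorem 0.5.** *Assume Hypothesis 0.1. Let $\beta<\min\{2a,\mu_-\}$ and $\beta^*<\min\{2a,2a-\mu_+\}$. For $0<t\le T$ and $\sigma=t^{1/(2a)}$, the kernel of $e^{-tA}$ satisfies*
$$|\mathcal K_t(x,y)|\le C\,w_\sigma(x)^\beta\,w_\sigma(y)^{\beta^*}\,\frac{t}{(\sigma+|x-y|)^{n+2a}}.$$

For $(-\Delta)^a$ with $a<1$ on $C^{1,1}$-domains, Chen, Kim and Song [CKS10] have two-sided bounds with $\beta=\beta^*=a$. Poisson bounds on closed manifolds are due to Gimperlein and Grubb [GG14]. Weighted Sobolev estimates for stable generators were shown by Choi, Kim and Ryu [CKR23] and by Dong and Ryu [DR23]. Boundary regularity for general integro-differential operators is treated by Grube and Ros-Oton [GR26]. The last two works allow rough kernels, which we do not.

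Our proof uses neither a maximum principle nor a flattening of the boundary. We adapt the method of blow-up and half-space Liouville theorems developed for stable operators by Ros-Oton and Serra [RS16], and for nonsymmetric ones in [DRSV22]. Here it is carried out with energy estimates and the Mellin transform. The step from semigroup bounds to the $H^\infty$-calculus follows Blunck and Kunstmann [BK03] and Auscher [A07].

*Plan of the paper.* Section 1 introduces the rescaled operators, and Section 2 proves local estimates for them. Section 3 treats the half-space. Theorem 0.5 is proved in Section 4, Theorem 0.2 in Section 5, and Theorem 0.3 in Section 6. The Appendix collects some facts about the distance function.

## 1. Preliminaries

Functions take values in $\mathbb C^N$, and functions on $\Omega$ are extended by zero. Restriction to $\Omega$ is written $r^+$. The Bessel-potential spaces on $\mathbb R^n$ are $H^s_p$, with $H^s=H^s_2$. For an open set $U$, $\overline H^s_p(U)$ is the space of restrictions to $U$, and $\dot H^s_p(\overline U)$ is the space of elements supported in $\overline U$. When $U$ is a half-space or a bounded $C^1$-domain, $C_0^\infty(U)$ is dense in $\dot H^s_p(\overline U)$.

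We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $B_r=B(0,r)$. The mean value over $B$ is $\operatorname{Av}_B$, and $\mathcal M$ is the uncentered maximal operator.

We may assume $\tau\notin\mathbb N$. The class $C^\tau S^m_{1,0}$ is defined by the estimates $\|\partial_\xi^\alpha p(\cdot,\xi)\|_{C^\tau}\le C_\alpha\langle\xi\rangle^{m-|\alpha|}$. We use symbol smoothing [T11, Ch. 13, §9]. For $0<\delta<1$, an operator with symbol in $C^\tau S^{2a}_{1,0}$ splits as $P^\#+P^b$, where $P^\#\in\operatorname{OP}S^{2a}_{1,\delta}$, the symbol of $P^b$ is $O(\langle\xi\rangle^{2a-\tau\delta})$, and
$$P^b\colon H_q^{t+2a-\tau\delta}\to H^t_q\quad\text{for }-(1-\delta)\tau<t<\tau,\ 1<q<\infty.\tag{1.1}$$
The bounds are uniform on bounded sets of symbols.

**Remark 1.1.** Suppose the symbol satisfies Hypothesis 0.1 for $|\xi|\ge1$, but is merely bounded, with values in $C^\tau$, for $|\xi|\le1$. Multiply the kernel by $\chi(x-y)$, where $\chi\in C_0^\infty$ equals 1 for $|x-y|\le1+\operatorname{diam}\Omega$. This does not change $r^+Pu$ for $u$ supported in $\overline\Omega$. The new symbol is $(2\pi)^{-n}\hat\chi*_\xi p$, which satisfies Hypothesis 0.1 with the same $p_0$.

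Fix $\omega\in\,]\omega_0,\pi/2[$. Choose $\delta$ with $(1-\delta)\tau>a$, apply Gårding's inequality to $e^{\pm i(\pi/2-\omega)}P^\#$, and estimate $P^b$ by (1.1). After a constant $\lambda_0$ is added to $P$, we obtain
$$\operatorname{Re}\langle Pu,u\rangle\ge c\|u\|_{H^a}^2,\qquad|\arg\langle Pu,u\rangle|\le\omega\qquad(0\ne u\in H^a).\tag{1.2}$$
Adding a constant does not affect the theorems, so **we assume (1.2) from now on**.

For $x_0\in\mathbb R^n$ and $0<r\le1$ define
$$P_{x_0,r}=\operatorname{OP}\big(r^{2a}p(x_0+rx,\xi/r)\big),\qquad P_{x_0,0}=\operatorname{OP}(p_0(x_0,\xi)).$$
If $v=u(x_0+r\,\cdot)$, then $P_{x_0,r}v=r^{2a}(Pu)(x_0+r\,\cdot)$. Let $\mathcal Q$ be the family of all these operators, and put
$$J=\{s\in[0,2a]\mid s>2a-\tau\}.$$
This interval contains a neighborhood of $a$.

**Lemma 1.2.** *The following hold uniformly for $Q\in\mathcal Q$.*

$1^\circ$ *Off the diagonal, the kernel of $Q$ is bounded by $C|x-y|^{-n-2a}$.*

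$2^\circ$ *For $0\neq v\in H^a$, $\operatorname{Re}\langle Qv,v\rangle\ge c\||D|^av\|_{L_2}^2$ and $|\arg\langle Qv,v\rangle|\le\omega$.*

$3^\circ$ *For a compact interval $J'\subset J$ there are $\kappa\in\,]0,1[$ and $m\in\mathbb N$ with the following properties. For $s\in J'$ and $1<q<\infty$, $Q$ is bounded from $H^s_q$ to $H^{s-2a}_q$. For $v\in H_q^{s-\kappa}$ and $\varphi\in C_0^\infty$,*
$$\|[Q,\varphi]v\|_{H_q^{s-2a}}\le C\|\varphi\|_{C^m}\|v\|_{H_q^{s-\kappa}}.\tag{1.3}$$
*If also $Qv\in H_q^{s-2a}$, then $v\in H^s_q$ and*
$$\|v\|_{H^s_q}\le C\big(\|Qv\|_{H_q^{s-2a}}+\|v\|_{H_q^{s-\kappa}}\big).\tag{1.4}$$

$4^\circ$ *Let $x_k\to x_0$, $r_k\to0$, $Q_k=P_{x_k,r_k}$ and $Q_0=P_{x_0,0}$. Then $Q_k^*\phi\to Q_0^*\phi$ in $H^{-a}$ for every $\phi\in C_0^\infty$.*

*The same statements hold for the adjoint family, with $J$ replaced by $2a-J$.*

*Proof.* The kernel of $P$ has the form $k(x,x-y)$ with $\|k(\cdot,z)\|_{C^\tau}\le C|z|^{-n-2a}$. This bound is preserved by the rescaling, and it holds for $P_{x_0,0}$ by homogeneity. So $1^\circ$ holds. Statement $2^\circ$ follows from (1.2) by scaling, and for $r=0$ from Plancherel's theorem.

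The symbol $\tilde p$ of $Q$ satisfies $\|\partial^\alpha_\xi\tilde p(\cdot,\xi)\|_{C^\tau}\le C_\alpha(r+|\xi|)^{2a-|\alpha|}$. Take $\chi(\xi)\in C_0^\infty$ equal to 1 near 0. Then $(1-\chi)\tilde p$ is bounded in $C^\tau S^{2a}_{1,0}$ and uniformly elliptic.

The kernel $k'(x,x-y)$ of $\operatorname{OP}(\chi\tilde p)$ satisfies $\|k'(\cdot,z)\|_{C^\tau}\le C\langle z\rangle^{-n-2a}$. Indeed, this norm is bounded, and for $|z|\ge1$ the kernel differs from that of $Q$ by a rapidly decreasing term. Functions in $C^\tau$ are multipliers on $H^t_q$ for $|t|<\tau$, and $\chi$ has compact support. Hence $\operatorname{OP}(\chi\tilde p)$ maps every $H^{t'}_q$ into $H^t_q$ for $|t|<\tau$.

Apply (1.1) to $(1-\chi)\tilde p$, with $\delta$ so small that $(1-\delta)\tau>2a-s$ on $J'$. Put $\kappa=\min\{\tau\delta,1-\delta\}$. We get $Q=Q^\#+Q^b$, where $Q^\#$ is bounded and uniformly elliptic in $\operatorname{OP}S^{2a}_{1,\delta}$, and
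$$Q^b\colon H_q^{s-\kappa}\to H_q^{s-2a},\qquad Q^b\colon H^s_q\to H_q^{s-2a+\kappa}\qquad(s\in J').$$
The first mapping property gives $3^\circ$, since $[Q^\#,\varphi]$ has order at most $2a-\kappa$ and $Q^\#$ has a parametrix. By duality, the second gives $3^\circ$ for $Q^*$ with $s$ replaced by $2a-s$.

In $4^\circ$, the convergence holds in $\mathcal D'$ by dominated convergence. By $3^\circ$, the sequence is bounded in $H^{s-2a}$ for some $s>a$. By $1^\circ$, it is uniformly $O(|x|^{-n-2a})$ at infinity. Rellich's theorem now gives convergence in $H^{-a}$. This argument applies to both families. $\square$

The proofs in Sections 2–4 use only Lemma 1.2 and (1.2), so they apply to $P^*$ as well. Passing from $p_0$ to $p_0^*$ replaces $\zeta$ by $\bar\zeta$ in (0.2), hence $\mu_\pm$ by $2a-\mu_\mp$. In particular, (0.3) is invariant under $(P,p)\mapsto(P^*,p')$.

## 2. Local estimates

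We use norms adapted to the tail of the kernel. Let $\varphi_j=\varphi_0(\cdot-j)$, $j\in\mathbb Z^n$, be a partition of unity with $0\le\varphi_0\in C_0^\infty$. Define $X^s$ by the norm
$$\|v\|_{X^s}=\sum_j\langle j\rangle^{-n-2a}\|\varphi_jv\|_{H^s}.$$
Invertible affine changes of variables act boundedly on $X^s$, uniformly when they range over a compact set. The weights satisfy
$$\sum_j\langle x-j\rangle^{-n-2a}\langle j-y\rangle^{-n-2a}\le C\langle x-y\rangle^{-n-2a}.\tag{2.1}$$

For $R\ge1$, group the indices $j$ into cubes of side $R$ and use the Cauchy–Schwarz inequality. This gives
$$\sum_{|j|\ge R}\langle j\rangle^{-n-2a}\|\varphi_jv\|_{L_2}\le CR^{-2a}\|v(R\,\cdot)\|_{X^0},\qquad\|v\|_{X^0}\le CR^{n/2}\|v(R\,\cdot)\|_{X^0}.\tag{2.2}$$
Grouping them into dyadic shells gives the second inequality in
$$\int|v|\langle y\rangle^{-n-2a}dy\le C\|v\|_{X^0}\le C'\sum_{k\ge0}2^{-2ak}\big(\operatorname{Av}_{B_{2^k}}|v|^2\big)^{1/2}.\tag{2.3}$$

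For $v\in X^a$, the series $Qv=\sum_jQ(\varphi_jv)$ converges in $H^{-a}_{\rm loc}$ by Lemma 1.2. If $\varphi,\psi\in C_0^\infty$ and $\psi=1$ near $\operatorname{supp}\varphi$, then
$$Q(\varphi v)=\varphi Qv+[Q,\varphi]\psi v-\varphi Q((1-\psi)v).\tag{2.4}$$

**Lemma 2.1.** *Let $s\in J$, $1<q<\infty$ and $0<\varrho_0<\varrho_1\le1$. If $Q\in\mathcal Q$, $v\in H^a$ and $Qv\in L_q(B_{\varrho_1})$, then*
$$\|v\|_{\overline H^s_q(B_{\varrho_0})}\le C\Big(\|Qv\|_{L_q(B_{\varrho_1})}+\int|v|\langle y\rangle^{-n-2a}dy\Big).$$

*Proof.* Denote the expression in parentheses by $D$. Take $\varphi,\psi$ supported in $B_{\varrho_1}$. The first and last terms on the right of (2.4) are then in $L_q$.

Let $t$ lie between $a$ and $s$, and let $1<q_1\le q$. By (1.3) and (1.4), if $v$ is locally in $H^{t-\kappa}_{q_1}$ on $B_{\varrho_1}$, then it is locally in $H^t_{q_1}$. Alternating this with Sobolev's embedding, we reach $H^a_{q,\rm loc}$ in finitely many steps, and then $H^s_{q,\rm loc}$.

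So $F(\varrho)=\|v\|_{\overline H^s_q(B_\varrho)}$ is finite for $\varrho<\varrho_1$. Let $\varrho_0\le\varrho<\varrho'\le\frac12(\varrho_0+\varrho_1)$. Choose $\varphi=1$ on $B_\varrho$ and $\psi$ supported in $B_{\varrho'}$, varying on the scale $\varrho'-\varrho$. Then, for some $m$,
$$F(\varrho)\le C(\varrho'-\varrho)^{-m}\big(\|\psi v\|_{H_q^{s-\kappa}}+D\big).$$
Since $L_1\subset H_q^{-n}$, interpolation gives, for $0<\varepsilon<1$ and $m$ large enough,
$$\|\psi v\|_{H_q^{s-\kappa}}\le\varepsilon\|\psi v\|_{H^s_q}+C\varepsilon^{-m}\|\psi v\|_{L_1}.$$
Hence $F(\varrho)\le\frac12F(\varrho')+C(\varrho'-\varrho)^{-m'}D$. The standard iteration lemma [Gi83, Ch. V, Lemma 3.1] gives $F(\varrho_0)\le CD$. $\square$

The next estimate holds up to the boundary. It serves both as a Caccioppoli inequality and as an off-diagonal bound for the resolvent. The weighted summation resembles Sjöstrand's proof of a Wiener lemma [S95].

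**Lemma 2.2.** *Let $\omega<\omega'<\pi/2$, and let $\lambda=0$ or $|\arg\lambda|\le\pi-\omega'$. Let $U$ be a half-space, or a translated and dilated copy of $\Omega$. Suppose that $Q\in\mathcal Q$, that $v\in X^a$ is supported in $\overline U$, and that $(Q+\lambda)v=f$ in $U$ with $f\in X^0$. Then*
$$\|v\|_{X^a}+|\lambda|^{1/2}\|v\|_{X^0}\le C(\|f\|_{X^0}+\|v\|_{X^0}),$$
*with $C$ independent of $Q$, $U$ and $\lambda$.*

*Proof.* Put $v_j=\varphi_jv\in\dot H^a(\overline U)$. Let $\psi_j=\sum_{|k-j|\le m}\varphi_k$, with $m$ so large that $\psi_j=1$ within distance 1 of $\operatorname{supp}\varphi_j$. By (2.4) and Lemma 1.2, $(Q+\lambda)v_j=g_j$ in $U$, where
$$\|g_j\|_{H^{-a}}\le\|\varphi_jf\|_{L_2}+C\sum_{|k-j|\le m}\|v_k\|_{H^{a-\kappa}}+C\sum_k\langle j-k\rangle^{-n-2a}\|v_k\|_{L_2}.$$
We may test this equation with $v_j$, since $C_0^\infty(U)$ is dense in $\dot H^a(\overline U)$. By Lemma 1.2 $2^\circ$,
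$$\||D|^av_j\|_{L_2}^2+|\lambda|\|v_j\|^2_{L_2}\le C|\langle g_j,v_j\rangle|.$$
Therefore
$$\|v_j\|_{H^a}+|\lambda|^{1/2}\|v_j\|_{L_2}\le C(\|g_j\|_{H^{-a}}+\|v_j\|_{L_2}).$$
Insert $\|v_k\|_{H^{a-\kappa}}\le\varepsilon\|v_k\|_{H^a}+C_\varepsilon\|v_k\|_{L_2}$, multiply by $\langle j\rangle^{-n-2a}$, and sum over $j$ using (2.1). For small $\varepsilon$, the resulting term $C\varepsilon\|v\|_{X^a}$ is absorbed on the left. $\square$

## 3. The model problem on a half-space

Fix $x_0\in\partial\Omega$, and choose coordinates in which the interior normal is $\nu=(0,\dots,0,1)$. Put $P_0=P_{x_0,0}$ and $\ell_\pm=p_0(x_0,\pm\nu)$. Let $L$ be the Fourier multiplier on $\mathbb R$ with symbol $\ell_\pm|\xi|^{2a}$ for $\pm\xi>0$.

For $\phi\in C_0^\infty(\mathbb R)$ we have $L^*\phi=O(\langle y\rangle^{-1-2a})$. So $L$ is defined by duality on the space $Y=L_1(\mathbb R,\langle y\rangle^{-1-2a}dy)$. By Fubini's theorem, $P_0$ acts as $L$ on functions of $x_n$ alone.

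**Lemma 3.1.** *For $-1<\operatorname{Re}z<2a$ and $e\in\mathbb C^N$, one has $L(y_+^ze)=y^{z-2a}M(z)e$ on $\mathbb R_+$, where*
$$M(z)=\frac{\Gamma(z+1)\Gamma(2a-z)}{2\pi i}\big(e^{i\pi(a-z)}\ell_+-e^{-i\pi(a-z)}\ell_-\big).$$
*The matrix $M(z)$ is singular exactly when $z$ differs from an index at $x_0$ by an integer. On closed substrips free of such points, $M$ and $M^{-1}$ are polynomially bounded.*

*Proof.* For $-1<\operatorname{Re}z<0$, the Fourier transform of $y_+^z$ is
$$\Gamma(z+1)e^{\mp i\pi(z+1)/2}|\xi|^{-z-1}\qquad(\pm\xi>0).$$
For $y>0$ one has, as an oscillatory integral,
$$\int_0^\infty e^{\pm iy\xi}\xi^{2a-z-1}d\xi=\Gamma(2a-z)e^{\pm i\pi(2a-z)/2}y^{z-2a}.$$
This gives the formula, which extends to the whole strip by analyticity. The matrix is singular exactly when $e^{2\pi i(z-a)}$ is an eigenvalue of $\ell_-^{-1}\ell_+$. For large $|\operatorname{Im}z|$ one of the two exponentials dominates, and the bounds follow from Stirling's formula. $\square$

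**Theorem 3.2.** *Let $\beta<\min\{2a,\mu_-\}$. Suppose that $v\in X^a$ is supported in $\overline{\mathbb R}{}^n_+$, that $P_0v=0$ in $\mathbb R^n_+$, and that $\|v(R\,\cdot)\|_{X^0}=O(R^\beta)$ as $R\to\infty$. Then $v=0$.*

*Proof.* For $\beta<-n/2$ this follows from (2.2). Put $a_1=\min\{a,1\}$. By induction we may assume that the assertion holds for $\beta-a_1$.

Lemma 2.2, applied to $v(R\,\cdot)$, gives $\|v(R\,\cdot)\|_{X^a}=O(R^\beta)$. For $|h|\le1$ and $g\in X^a$,
$$\|g(\cdot+h)-g\|_{X^0}\le C|h|^{a_1}\|g\|_{X^a}.$$
So when $h_n=0$, the difference $v(\cdot+h)-v$ satisfies the hypotheses with $\beta-a_1$, and it vanishes. Thus $v=u(x_n)$, where $u\in H^a_{\rm loc}(\mathbb R)\cap Y$ is supported in $[0,\infty[$ and $Lu=0$ on $\mathbb R_+$.

Increasing $\beta$ if necessary, assume $\beta\ge a-\frac12$. We have
$$\int_0^r|u|^2dy\le Cr^{2a}\quad(r\le1),\qquad\int_0^r|u|^2dy\le Cr^{2\beta+1}\quad(r\ge1).$$
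The second bound comes from the growth assumption. The first follows from Young's inequality, since an element of $\dot H^a(\overline{\mathbb R}_+)$ is the convolution of $y_+^{a-1}e^{-y}$ with a function in $L_2(\mathbb R_+)$.

The equation is invariant under dilations. So it suffices to treat $\int u(ty)\eta(t)\,dt/t$ for $\eta\in C_0^\infty(\mathbb R_+)$ in place of $u$. Then each $(y\partial_y)^ku$ is $O(y^{a-1/2})$ at 0 and $O(y^\beta)$ at infinity.

Choose $c_0,c_1$ with
$$\max\{-1,\mu_+-1\}<c_0<a-\tfrac12\le\beta<c_1<\min\{2a,\mu_-\}.$$
This is possible by (0.2). The matrix $M(z)$ is invertible for $c_0\le\operatorname{Re}z\le c_1$.

Use a cutoff to write $u=u_0+u_1$, where $u_0$ vanishes near infinity and $u_1$ vanishes near 0. Then $y^{-c_j}u_j$ is a Schwartz function of $\log y$. With $\tilde u(z)=\int_0^\infty u(y)y^{-z-1}dy$, Mellin inversion gives
$$u_j=\frac1{2\pi i}\int_{\operatorname{Re}z=c_j}y_+^z\,\tilde u_j(z)\,dz,\qquad j=0,1,\tag{3.1}$$
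with convergence in $Y$. Put $G=y^{2a}Lu_0=-y^{2a}Lu_1$ on $\mathbb R_+$. By Lemma 3.1,
$$G=\frac{(-1)^j}{2\pi i}\int_{\operatorname{Re}z=c_j}y^zM(z)\tilde u_j(z)\,dz,\qquad j=0,1.$$
So both $y^{-c_0}G$ and $y^{-c_1}G$ are Schwartz functions of $\log y$. It follows that $\tilde G$ is holomorphic between the two lines, and continuous and rapidly decreasing on the closed strip. The function $M^{-1}\tilde G$ equals $\tilde u_0$ on the left line and $-\tilde u_1$ on the right line. Cauchy's theorem and (3.1) give $u_0=-u_1$, so $u=0$. $\square$

Let $L_D$ be the variational Dirichlet realization of $L$ in $L_2(\mathbb R_+)$. The obstruction to $L_p$-estimates already appears for this operator.

**Lemma 3.3.** *Let $1<p<\infty$. Suppose that $\|(L_D+1)^{-1}f\|_{L_p}\le C\|f\|_{L_p}$ for all $f\in C_0^\infty(\mathbb R_+)$. Then every index at $x_0$ satisfies $-1/p<\operatorname{Re}\mu<2a+1/p'$.*

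*Proof.* The hypothesis implies the same bound for $L^*$ in $L_{p'}$. So it suffices to exclude $\operatorname{Re}\mu\le-1/p$. Suppose $\mu$ is such an index. Then $p>2$ by (0.2).

Choose $e\ne0$ with $M(\mu)e=0$. Let $m\ge1$ be the least integer with $\operatorname{Re}\mu+2am>-1/p$; note that $\operatorname{Re}\mu+2am<2a$. Define meromorphic functions near $z=\mu$ by
$$e_0(z)=\frac e{z-\mu},\qquad e_j(z)=-M(z+2aj)^{-1}e_{j-1}(z)\quad(1\le j\le m),$$
and put $h_j=\operatorname{Res}_{z=\mu}\,y_+^{z+2aj}e_j(z)$.

Then $h_0=y_+^\mu e$, and $h_j$ is $y_+^{\mu+2aj}$ times a polynomial in $\log y$. Lemma 3.1 gives $Lh_0=0$ and $Lh_j=-h_{j-1}$ on $\mathbb R_+$. Hence $h=h_0+\dots+h_m\in Y$ satisfies $(L+1)h=h_m$ on $\mathbb R_+$.

Let $u=\chi h$, where $\chi\in C_0^\infty(\mathbb R)$ equals 1 near 0. Then $u\in\dot H^a(\overline{\mathbb R}_+)$, because $\operatorname{Re}\mu>a-\frac12$. The function $f=(L+1)u|_{\mathbb R_+}$ is smooth, is $O(y^{-1-2a})$ at infinity, and differs from $h_m$ by a bounded function near 0. So $f\in L_2\cap L_p$.

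The assumed bound extends to $L_2\cap L_p$ by density, so $u=(L_D+1)^{-1}f\in L_p$. But $|u|\sim|e|\,y^{\operatorname{Re}\mu}$ at 0, and $p\operatorname{Re}\mu\le-1$. This is a contradiction. $\square$

## 4. Estimates of the heat kernel

Write $E_{x,r}(u)=\|u(x+r\,\cdot)\|_{X^0}$. Throughout this section, $\beta$ is any real number with $\beta<\min\{2a,\mu_-\}$.

**Lemma 4.1.** *For $x_0\in\partial\Omega$, $0<r\le\sigma\le1$ and $u\in D(A)$,*
$$(r/\sigma)^{-\beta}E_{x_0,r}(u)\le C\Big(E_{x_0,\sigma}(u)+\sup_{0<\varrho\le\sigma}(\varrho/\sigma)^{-\beta}\varrho^{2a}E_{x_0,\varrho}(Au)\Big).\tag{4.1}$$

*Proof.* We first show that there is an integer $R_0$ such that for all $x_0\in\partial\Omega$, $r\le1/R_0$ and $u\in D(A)$,
$$E_{x_0,r}(u)\le\tfrac12\sup_{1\le R\le R_0}R^{-\beta}E_{x_0,Rr}(u)+R_0r^{2a}E_{x_0,r}(Au).\tag{4.2}$$

Otherwise (4.2) fails for each $R_0=k$, with some $x_k\in\partial\Omega$, $r_k\le1/k$ and $u_k$. Passing to a subsequence, assume $x_k\to x_0$. Put
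$$v_k=u_k(x_k+r_k\,\cdot)/E_{x_k,r_k}(u_k),\qquad U_k=(\Omega-x_k)/r_k.$$
Then $v_k$ is supported in $\overline U_k$, we have $P_{x_k,r_k}v_k=f_k$ in $U_k$, and
$$\|v_k\|_{X^0}=1,\qquad\|f_k\|_{X^0}\le1/k,\qquad\|v_k(R\,\cdot)\|_{X^0}\le2R^\beta\quad(1\le R\le k).$$

By Lemma 2.2, $v_k$ is bounded in $X^a$. A subsequence converges weakly in $H^a_{\rm loc}$ and strongly in $L_{2,\rm loc}$ to some $v\in X^a$. By (2.2), the terms with $|j|\ge R$ contribute at most $CR^{\beta-2a}$ to $\|v_k\|_{X^0}$ when $k\ge R$. Since $\beta<2a$, it follows that $v_k\to v$ in $X^0$. So $\|v\|_{X^0}=1$, and $\|v(R\,\cdot)\|_{X^0}\le2R^\beta$ for all $R\ge1$.

Since $\partial\Omega$ is $C^1$, the sets $U_k$ converge locally to the half-space $\{x\cdot\nu>0\}$, where $\nu$ is the interior normal at $x_0$. Thus $v$ is supported in its closure. By Lemma 1.2 $4^\circ$, with $1^\circ$ controlling the tails, $P_{x_0,0}v=0$ in the open half-space. Theorem 3.2 gives $v=0$, a contradiction. This proves (4.2).

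Let $F(r)$ be the left side of (4.1), and let $S$ be the supremum on the right. The function $F$ is bounded on each interval $[\varepsilon,\sigma]$. For $\sigma/R_0\le r\le\sigma$ we have $F(r)\le CE_{x_0,\sigma}(u)$. For smaller $r$, (4.2) gives $F(r)\le\frac12\sup_{[r,\sigma]}F+R_0S$. Hence
$$\sup_{[\varepsilon,\sigma]}F\le CE_{x_0,\sigma}(u)+2R_0S\quad\text{for every }\varepsilon>0.\qquad\square$$

Fix an integer $K$ with $2aK>n$ and $\beta-2aK\le-n/2$. Put
$$S_{x,r}(u)=\sum_{j=0}^Kr^{2aj}E_{x,r}(A^ju).$$

**Lemma 4.2.** *Every $u\in D(A^{K+1})$ is continuous in $\Omega$, and*
$$|u(x)|\le Cw_\sigma(x)^\beta S_{x,\sigma}(u)\qquad(x\in\Omega,\ 0<\sigma\le1).$$

*Proof.* Let $x_0\in\partial\Omega$. We claim that for $0<r\le\sigma$ and $0\le j\le K$,
$$E_{x_0,r}(\sigma^{2aj}A^ju)\le C(r/\sigma)^{\beta-2aj}S_{x_0,\sigma}(u).$$
For $j=K$ this follows from (2.2). The step from $j+1$ to $j$ is Lemma 4.1, applied to $\sigma^{2aj}A^ju$ with exponent $\beta-2aj$. Summing over $j$, we get
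$$S_{x_0,r}(u)\le C(r/\sigma)^\beta S_{x_0,\sigma}(u).\tag{4.3}$$

Now let $x\in\Omega$ and $r=\min\{d(x),\sigma\}$. The functions $v_j=r^{2aj}(A^ju)(x+r\,\cdot)$ satisfy $P_{x,r}v_j=v_{j+1}$ in $B_1$. Put $q_j=2K/j$, with $q_0=\infty$, and $\varrho_j=2^{j-K}$. Since $1/(2K)<a/n$, we have $H^a_{q_{j+1}}\subset L_{q_j}$, and $H^a_{q_1}$ consists of continuous functions. Lemma 2.1 with $s=a$ and (2.3) give
$$\|v_j\|_{L_{q_j}(B_{\varrho_j})}\le C\big(\|v_{j+1}\|_{L_{q_{j+1}}(B_{\varrho_{j+1}})}+\|v_j\|_{X^0}\big),\qquad0\le j<K.$$
As $q_K=2$, we conclude that $u$ is continuous near $x$ and that $|u(x)|\le CS_{x,r}(u)$.

If $r=\sigma$, we are done. Otherwise take $x_0\in\partial\Omega$ with $|x-x_0|=r$. Then $S_{x,r}\le CS_{x_0,r}$ and $S_{x_0,\sigma}\le CS_{x,\sigma}$, so (4.3) finishes the proof. $\square$

Put $\Pi_\sigma(x)=\sigma^{-n}\langle x/\sigma\rangle^{-n-2a}$. The following theorem contains Theorem 0.5.

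**Theorem 4.3.** *Let $\beta^*<\min\{2a,2a-\mu_+\}$ and $0<\vartheta<\pi/2-\omega$. There are $C,c>0$ such that for $|\arg z|\le\vartheta$, $\sigma=|z|^{1/(2a)}>0$ and $x\in\Omega$,*
$$|e^{-zA}f(x)|\le Ce^{-c|z|}w_\sigma(x)^\beta E_{x,\sigma}(f)\qquad(f\in L_2(\Omega)).\tag{4.4}$$
*The kernel of $e^{-zA}$ satisfies, almost everywhere,*
$$|\mathcal K_z(x,y)|\le Ce^{-c|z|}w_\sigma(x)^\beta\,\Pi_\sigma(x-y)\,w_\sigma(y)^{\beta^*}.\tag{4.5}$$

*Proof.* First let $\sigma\le1$. Let $A'$ be the Dirichlet realization of $P_{x,\sigma}$ on $(\Omega-x)/\sigma$. This is $\sigma^{2a}A$ in the rescaled coordinates. Take $\omega<\omega'<\pi/2-\vartheta$. By Lemma 2.2 there is a $\Lambda$, independent of $x$ and $\sigma$, such that
$$\|(A'+\lambda)^{-1}g\|_{X^0}\le\|g\|_{X^0}\quad\text{for }|\lambda|\ge\Lambda,\ |\arg\lambda|\le\pi-\omega'.$$
Let $\Gamma$ be the boundary of this set of $\lambda$'s, and put $z_1=z/|z|$. Then
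$$(A')^je^{-z_1A'}=\frac1{2\pi i}\int_\Gamma(-\lambda)^je^{z_1\lambda}(A'+\lambda)^{-1}d\lambda,$$
and $e^{z_1\lambda}$ decays exponentially on $\Gamma$. Hence $S_{x,\sigma}(e^{-zA}f)\le CE_{x,\sigma}(f)$. Lemma 4.2 now gives (4.4).

For $\sigma>1$, write $e^{-zA}=e^{-z_1A}e^{-(z-z_1)A}$. By (1.2), the second factor has $L_2$-norm at most $e^{-c(|z|-1)}$. So
$$|e^{-zA}f(x)|\le Ce^{-c|z|}w_1(x)^\beta\|f\|_{L_2}.$$
Here $w_1^\beta\le\sigma^{|\beta|}w_\sigma^\beta$, and $\|f\|_{L_2}\le C\sigma^{n/2}E_{x,\sigma}(f)$ because $\Omega$ is bounded. Decreasing $c$, we obtain (4.4) again.

For (4.5) we may assume $\beta,\beta^*>-\frac12$, since larger exponents give a stronger estimate. Then (4.4) shows that $e^{-zA}$ is Hilbert–Schmidt, so it has a kernel.

Let $\|g\|_{L_2}=1$, and let $g_j$ be the restriction to $\Omega$ of $(\varphi_jg)((\cdot-x)/\sigma)$. Then
$$E_{y,\sigma}(g_j)\le C\langle j-(y-x)/\sigma\rangle^{-n-2a}.$$
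Apply (4.4) for $A^*$ to $e^{-\bar zA^*}g_j$. By duality, for bounded $f$,
$$\|\varphi_j\,(e^{-zA}f)(x+\sigma\,\cdot)\|_{L_2}\le C\sigma^{-n}\int_\Omega\langle j-(y-x)/\sigma\rangle^{-n-2a}w_\sigma(y)^{\beta^*}|f(y)|\,dy.$$
Summing with (2.1) gives
$$E_{x,\sigma}(e^{-zA}f)\le C\big(\Pi_\sigma*(w_\sigma^{\beta^*}|f|)\big)(x).$$
Insert this in (4.4), with $f$ replaced by $e^{-zA}f$. We obtain (4.5) with $2z$ in place of $z$, which is equivalent. $\square$

## 5. Maximal regularity

**Lemma 5.1.** *Assume* (0.3). *Then $e^{-zA}$ defines a holomorphic, strongly continuous semigroup on $L_p(\Omega)$, with norm at most $Ce^{-c|z|}$ on each sector $|\arg z|\le\vartheta<\pi/2-\omega$. Moreover, there is a $p_1\in\,]1,p[$ such that for every $\beta<\min\{2a,\mu_-\}$,*
$$|e^{-zA}f|\le Ce^{-c|z|}w_\sigma^\beta F_\sigma,\qquad F_\sigma=(\Pi_\sigma*|f|^{p_1})^{1/p_1},\quad\sigma=|z|^{1/(2a)}.\tag{5.1}$$

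*Proof.* Choose $\beta^*$ with $-1/p'<\beta^*<\min\{0,2a-\mu_+\}$, and then $p_1<p$ with $\beta^*p_1'>-1$. By (A.2), $\Pi_\sigma*w_\sigma^{\beta^*p_1'}$ is uniformly bounded. So (5.1) follows from (4.5) and Hölder's inequality.

Now take $-1/p<\beta<\min\{0,\mu_-\}$. On a ball of radius $\sigma$, the values of $F_\sigma$ are comparable, and the mean of $w_\sigma^{\beta p}$ is bounded by (A.2). Hence
$$\|w_\sigma^\beta F_\sigma\|_{L_p}\le C\|F_\sigma\|_{L_p}\le C'\|f\|_{L_p}.$$
This proves the norm bound, and holomorphy follows from holomorphy in $L_2$. Condition (0.3) is open in $p$, so strong continuity follows from the $L_2$ case by Hölder's inequality. $\square$

We use the criterion of Auscher, Coulhon, Duong and Hofmann [ACDH04, Th. 2.1], in the form given in [A07, Th. 2.2 of the arXiv version]. Write $\mathcal M_2f=(\mathcal M|f|^2)^{1/2}$.

*Let $2<p<p_2$, and let $\mathcal T$ and $\mathcal S_r$, $r>0$, be bounded linear operators on $L_2(\mathbb R^n)$. Suppose that for all $f\in L_2$, all balls $B$ of radius $r$, and all $y\in B$,*
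$$\big(\operatorname{Av}_B|\mathcal T(1-\mathcal S_r)f|^2\big)^{1/2}\le C\mathcal M_2f(y),\qquad\big(\operatorname{Av}_B|\mathcal T\mathcal S_rf|^{p_2}\big)^{1/p_2}\le C\mathcal M_2(\mathcal Tf)(y).\tag{5.2}$$
*If $\mathcal T$ maps $L_2\cap L_p$ into $L_p$, then its $L_p$-norm is bounded in terms of $n$, $p$, $p_2$ and $C$ only.*

**Theorem 5.2.** *Assume* (0.3), *and let $\omega<\theta<\pi/2$. Then $A_p$ has a bounded $H^\infty$-calculus on the sector $|\arg\lambda|<\theta$.*

*Proof.* For $p=2$ this follows from (1.2), see [H06, Ch. 7]. By duality we may assume $p>2$. Choose $-1/p<\beta<\min\{0,\mu_-\}$, and then $p_2>p$ with $\beta p_2>-1$.

Let $\Phi$ be holomorphic on the sector, with $|\Phi|\le1$ and with power decay at 0 and infinity. By Lemma 5.1, $\mathcal T=\Phi(A)$ is bounded on $L_p$. We must bound its norm independently of $\Phi$. Fix an integer $m$ with $2am>\frac12$, and put
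$$\mathcal S_r=1-(1-e^{-r^{2a}A})^m.$$
We regard $\mathcal T$ and $\mathcal S_r$ as operators on $\mathbb R^n$, by restriction and extension by zero.

The operator $\mathcal S_r$ commutes with $\mathcal T$ and is a linear combination of $e^{-kr^{2a}A}$, $1\le k\le m$. By (2.3), $E_{x,\sigma}(g)\le C\mathcal M_2g(y)$ when $x,y\in B$ and $\sigma\ge r$. So (4.4) and (A.2) give the second inequality in (5.2).

For the first inequality, split $f=f_0+f_1$ with $f_0=f1_{4B}$. The part $f_0$ is handled by the $L_2$-calculus. For $f_1$, put $\Psi(\lambda)=\Phi(\lambda)(1-e^{-r^{2a}\lambda})^m$. Choose $\omega<\theta'<\theta$ and $\pi/2-\theta'<\vartheta<\pi/2-\omega$. Write $\Psi(A)$ as a Cauchy integral over the rays $\arg\lambda=\pm\theta'$, and express the resolvent there as a Laplace transform of the semigroup. This gives
$$\Psi(A)=\sum_\pm\int_{e^{\pm i\vartheta}\mathbb R_+}\eta_\pm(z)e^{-zA}dz,\qquad\eta_\pm(z)=\frac{\pm1}{2\pi i}\int_{e^{\pm i\theta'}\mathbb R_+}e^{\lambda z}\Psi(\lambda)\,d\lambda.$$
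Since $|\Psi(\lambda)|\le C\min\{1,r^{2a}|\lambda|\}^m$, we have, with $\sigma=|z|^{1/(2a)}$,
$$|\eta_\pm(z)|\le C|z|^{-1}\max\{1,\sigma/r\}^{-2am}.$$

For $x\in B$, only balls $B(x,2^k\sigma)$ of radius at least $3r$ contribute to the bound (2.3) for $E_{x,\sigma}(f_1)$. These balls contain $y$, so
$$E_{x,\sigma}(f_1)\le C\min\{1,\sigma/r\}^{2a}\mathcal M_2f(y).$$
By (A.2), $(\operatorname{Av}_Bw_\sigma^{2\beta})^{1/2}\le C\max\{1,\sigma/r\}^{1/2}$. Using (4.4), we conclude that
$$\big(\operatorname{Av}_B|\Psi(A)f_1|^2\big)^{1/2}\le C\mathcal M_2f(y)\int_0^\infty\min\{1,\sigma/r\}^{2a}\max\{1,\sigma/r\}^{\frac12-2am}\frac{d\sigma}\sigma.$$
The integral is finite and independent of $r$. So (5.2) holds with a constant independent of $\Phi$. $\square$

We now prove that (0.3) is necessary.

**Theorem 5.3.** *Let $1<p<\infty$, and suppose that*
$$\int_0^t\|e^{-sA}g\|_{L_p}ds\le Ct\|g\|_{L_p}\qquad(g\in C_0^\infty(\Omega),\ 0<t\le T).\tag{5.3}$$
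*Then* (0.3) *holds.*

*Proof.* For $\lambda>0$ put $W_\lambda=\lambda\int_0^Te^{-\lambda s}e^{-sA}ds$. Integration by parts and (5.3) give $\|W_\lambda g\|_{L_p}\le C\|g\|_{L_p}$, uniformly in $\lambda$. Also, $W_\lambda-\lambda(A+\lambda)^{-1}$ has $L_2$-norm at most $e^{-\lambda T}$.

Fix $x_0\in\partial\Omega$ and use the notation of Section 3. Let $f\in C_0^\infty(\mathbb R^n_+)$. For small $r$, let $v_r$ be the variational solution of the Dirichlet problem
$$(P_{x_0,r}+1)v_r=f\quad\text{on }(\Omega-x_0)/r.$$
By Lemma 1.2 $2^\circ$, $\|v_r\|_{H^a}\le C\|f\|_{L_2}$. Take $\lambda=r^{-2a}$ above and rescale. We see that $v_r$ is the sum of a function with $L_p$-norm at most $C\|f\|_{L_p}$ and a function tending to 0 in $L_2$ as $r\to0$. By Lemma 1.2 $4^\circ$, a weak limit $v\in\dot H^a(\overline{\mathbb R}{}^n_+)$ satisfies
$$(P_0+1)v=f\text{ in }\mathbb R^n_+,\qquad\|v\|_{H^a}\le C\|f\|_{L_2},\qquad\|v\|_{L_p}\le C\|f\|_{L_p}.\tag{5.4}$$

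If $n\ge2$, we next remove the tangential variables. Fix a real $g\in C_0^\infty(\mathbb R^{n-1})$ with $\|g\|_{L_2}=1$, and put $g_\varepsilon=g(\varepsilon\,\cdot)$. For $h\in C_0^\infty(\mathbb R_+)$, let $v^\varepsilon$ be the solution in (5.4) for $f=g_\varepsilon\otimes h$, and set
$$u_\varepsilon(y)=\varepsilon^{n-1}\int v^\varepsilon(x',y)g_\varepsilon(x')\,dx'.$$
By Hölder's inequality, $u_\varepsilon$ is bounded in $\dot H^a(\overline{\mathbb R}_+)$ and $\|u_\varepsilon\|_{L_p}\le C\|h\|_{L_p}$. For $\phi\in C_0^\infty(\mathbb R_+)$, Plancherel's theorem and dominated convergence give
$$\varepsilon^{(n-1)/2}\|P_0^*(g_\varepsilon\otimes\phi)-g_\varepsilon\otimes L^*\phi\|_{L_2}\to0\quad\text{as }\varepsilon\to0.$$
Testing (5.4) with $\varepsilon^{n-1}g_\varepsilon\otimes\phi$, we see that any weak limit of $u_\varepsilon$ equals $(L_D+1)^{-1}h$.

So the hypothesis of Lemma 3.3 holds at every $x_0\in\partial\Omega$. The extreme values $\mu_\pm$ are attained on the compact set $\partial\Omega$, so (0.3) follows. $\square$

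*Proof of Theorem 0.2 and of Theorem 0.3 $1^\circ$.* Lemma 5.1 and Theorem 5.2 show that (i) implies (iv), since $\omega>\omega_0$ was arbitrary. Clearly (iv) implies (ii).

Under (iv), $A_p+\lambda_0$ has bounded imaginary powers with angle less than $\pi/2$. The Dore–Venni theorem [DV87] then gives maximal $L_q$-regularity on $L_p(\Omega)$. This proves (iii) and Theorem 0.3 $1^\circ$.

Statement (ii) implies (5.3) directly. If (iii) holds, take $f(s)=1_{]0,t[}(s)g$. Then $\partial_su=e^{-sA}g$ for $s<t$, and Hölder's inequality in $s$ gives (5.3). In both cases Theorem 5.3 gives (i). $\square$

## 6. The domain of the Dirichlet realization

**Proposition 6.1.** *Assume* (0.3), *and let $s\in J$ with $s<\mu_-+1/p$. Then*
$$\|A^{-1}f\|_{H^s_p}\le C\|f\|_{L_p}\qquad(f\in L_\infty(\Omega)).$$
*The same holds for $A^*$ in $L_{p'}$, when $s\in2a-J$ and $s<2a-\mu_++1/p'$.*

*Proof.* We treat $A$; the proof for $A^*$ is identical. Let $u=A^{-1}f=\int_0^\infty e^{-tA}f\,dt$. We first show that
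$$\|d^{-s}u\|_{L_p(\Omega)}\le C\|f\|_{L_p}.\tag{6.1}$$

Choose $\beta<\min\{2a,\mu_-\}$ with $s-\beta<1/p$. With $p_1$ as in (5.1), put $g=(\mathcal M|f|^{p_1})^{1/p_1}$, so that $\|g\|_{L_p}\le C\|f\|_{L_p}$. We have $F_\sigma(x)\le Cg(y)$ whenever $|x-y|\le\sigma$.

Insert (5.1) with $t=\sigma^{2a}$, and split the integral at $\sigma=d(x)$. In the second part put $\sigma=Rd(x)$, and use that $\sigma^{2a-s}e^{-c\sigma^{2a}}$ is bounded. With $g_R$ as in Lemma A.1, we get
$$d(x)^{-s}|u(x)|\le Cd(x)^{2a-s}g(x)+C\int_1^\infty R^{s-\beta}g_R(x)\frac{dR}R.$$
Since $s\le2a$ and $s-\beta<1/p$, Lemma A.1 gives (6.1).

Next we estimate the tail
$$Z(x)=\int_\Omega|u(y)|\,(d(x)+|x-y|)^{-n-2a}dy.$$
Put $h=d^{-s}|u|$. Since $d(y)\le d(x)+|x-y|$ and $0\le s\le2a$,
$$d(x)^{2a-s}Z(x)\le C\sum_{k\ge0}\operatorname{Av}_{B(x,2^kd(x))}h\le C\sum_{k\ge0}(\mathcal Mh)_{2^k}(x).$$
By Lemma A.1 and (6.1),
$$\|d^{2a-s}Z\|_{L_p(\Omega)}\le C\|f\|_{L_p}.\tag{6.2}$$

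Finally, take the Whitney balls $B(x_k,r_k)$ of the Appendix, and put $v_k=u(x_k+r_k\,\cdot)$. The integral $\int|v_k|\langle y\rangle^{-n-2a}dy$ is comparable to $r_k^{2a}Z(x)$ for every $x\in B(x_k,r_k)$. So Lemma 2.1 gives
$$\|v_k\|_{\overline H^s_p(B_{1/2})}\le Cr_k^{2a-n/p}\big\||f|+Z\big\|_{L_p(B(x_k,r_k))}.$$
By (A.3), $\|u\|_{H^s_p}\le C\|d^{2a-s}(|f|+Z)\|_{L_p(\Omega)}$. Now (6.2) finishes the proof. $\square$

*Proof of Theorem 0.3 $2^\circ$.* The operator $A_p$ is invertible by Lemma 5.1, and $L_\infty(\Omega)$ is dense in $L_p(\Omega)$. So Proposition 6.1 gives $D(A_p)\subset\dot H^s_p(\overline\Omega)$. Since $P\colon H^s_p\to H^{s-2a}_p$ is continuous, $A_p$ acts as $r^+P$.

Suppose also that $s>\mu_+-1/p'$. To prove (0.4), it suffices to show that $u\in\dot H^s_p(\overline\Omega)$ and $r^+Pu=0$ imply $u=0$.

Let $g\in L_\infty(\Omega)$ and $v=(A^*)^{-1}g$. Proposition 6.1 for $A^*$, with $2a-s$ in place of $s$, gives $v\in\dot H^{2a-s}_{p'}(\overline\Omega)$. The space $C_0^\infty(\Omega)$ is dense in both $\dot H^s_p(\overline\Omega)$ and $\dot H^{2a-s}_{p'}(\overline\Omega)$. Therefore
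$$(u,g)=\langle u,P^*v\rangle=\langle Pu,v\rangle=0,$$
and $u=0$.

The interval $]\mu_+-1/p',\mu_-+1/p[$ is nonempty by (0.2), and it meets $[0,2a]$ by (0.3). So an admissible $s$ exists when $\tau>2a$. If $2a<\mu_-+1/p$, then $s=2a$ is admissible, and (0.4) reduces to $D(A_p)=\dot H^{2a}_p(\overline\Omega)$. $\square$

*Proof of Corollary 0.4.* If $a\ge\frac12$, then (0.2) gives $0<\mu_-\le\mu_+<2a$. If $p_0$ is even or Hermitian, all the eigenvalues $\zeta$ are positive, so $\mu_\pm=a$. In each case (0.3) holds for all $p$. The remaining assertions follow from Theorem 0.3 with $s=a$, $s=2a$ and $s=a+1/p-\varepsilon$, respectively. $\square$

## Appendix. Estimates involving the distance function

Here $d(x)=\operatorname{dist}(x,\partial\Omega)$ on all of $\mathbb R^n$. The boundary is a finite union of Lipschitz graphs. So for $\varepsilon\le r$, the set $\partial\Omega\cap B(x,2r)$ is covered by $C(r/\varepsilon)^{n-1}$ balls of radius $\varepsilon$. It follows that
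$$|\{y\in B(x,r)\mid d(y)<\varepsilon\}|\le C\varepsilon r^{n-1}\quad\text{for all }x\in\mathbb R^n,\ r,\varepsilon>0.\tag{A.1}$$
Summing over the dyadic level sets of $d$, we get, for $-1<\gamma\le0$,
$$\operatorname{Av}_{B(x,r)}w_\sigma^\gamma\le C_\gamma\max\{1,\sigma/r\}^{-\gamma}.\tag{A.2}$$

**Lemma A.1.** *Let $0\le g\in L_p(\mathbb R^n)$ and $R\ge1$. For $x\in\Omega$, let $g_R(x)$ be the essential infimum of $g$ over $B(x,Rd(x))$. Then*
$$\|g_R\|_{L_p(\Omega)}\le CR^{-1/p}\|g\|_{L_p}.$$

*Proof.* By (A.1), $d\ge cr$ on at least half of any ball of radius $r$. Hence
$$g_R(x)^p\le C(Rd(x))^{-n-1}\int_{|x-y|<Rd(x)}g(y)^pd(y)\,dy.$$
Fix $y$ and $j\in\mathbb Z$. Consider the set of $x$ with $|x-y|<Rd(x)$ and $2^{-j-1}\le d(x)<2^{-j}$. By (A.1) its measure is at most $C2^{-j}(R2^{-j})^{n-1}$, and it is empty unless $d(y)<2R2^{-j}$. Therefore
$$\int_{|x-y|<Rd(x)}(Rd(x))^{-n-1}dx\le\frac CR\sum_{2R2^{-j}>d(y)}\frac1{R2^{-j}}\le\frac{C'}{Rd(y)}.$$
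Fubini's theorem completes the proof. $\square$

Take a Whitney covering of $\Omega$ by balls $B(x_k,r_k)$ with bounded overlap, where $r_k=c\,d(x_k)\le1$ and $c\le\frac12$ is fixed. It can be chosen so that there is a partition of unity $\psi_k\in C_0^\infty(B(x_k,r_k/2))$ with $|\partial^\alpha\psi_k|\le C_\alpha r_k^{-|\alpha|}$. For $s\ge0$ and $u$ vanishing outside $\Omega$,
$$\|u\|^p_{H^s_p}\le C\sum_kr_k^{n-sp}\|u(x_k+r_k\,\cdot)\|^p_{\overline H^s_p(B_{1/2})}.\tag{A.3}$$

This is one half of Triebel's refined localization [Tr08], and it has a short proof. Consider the map
$$(h_k)\mapsto\sum_k\psi_k\,h_k((\cdot-x_k)/r_k).$$
For integer $s$, it is bounded into $H^s_p$ from the sequence space with norm $(\sum_kr_k^{n-sp}\|h_k\|^p_{H^s_p})^{1/p}$, by Leibniz's rule and the bounded overlap. Complex interpolation gives the same for all $s\ge0$. Now let $h_k$ be an almost optimal extension of $u(x_k+r_k\,\cdot)|_{B_{1/2}}$.
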